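\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\hL}[1]{\widehat{L^{#1}}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{lemma}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{satz}{Theorem}
\begin{document}

\title{Multilinear Schr\"odinger estimates and the Strauss exponent with
applications to small data scattering for NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Products of many chirped waves are evaluated on the characteristic surface of
the Schr\"odinger equation. This is used to show that the Strauss exponent
$p_S$ is a true threshold for the focusing equation
$iu_t+\Delta u+|u|^{p-1}u=0$ in dimensions $d\ge3$. Let $1+\frac2d<p<p_S$, and
take any norm which is invariant under the scaling of the equation and under
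the free group. Then there are radial Schwartz data, arbitrarily small in this
norm, for which a positive amount of mass stays in a bounded set forever.
Above $p_S$, small data scattering in such a norm is classical.

In addition, an estimate for the Fourier transform in time of radial waves gives
small data scattering for radial data in the critical Fourier--Lebesgue space
whenever $p>1+\frac4{d+1}$. In three dimensions the two results meet at $p=2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

In the short range, mass subcritical regime $1+\frac2d<p<1+\frac4d$, the Cauchy
problem
\begin{equation}\label{101}
iu_t+\Delta u+F(u)=0,\qquad F(u)=|u|^{p-1}u,\qquad u(0)=u_0,\quad x\in\R^d,
\end{equation}
has unique global solutions for data in $L^2$, $H^1$ and $H^2$, see
\cite{T87,C03}. Smallness in these spaces does not imply scattering, because the
scaling
\[f_\lambda(x)=\lambda^{\frac2{p-1}}f(\lambda x)\]
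makes the ground state as small as we like. One has to ask for smallness in a
scale invariant norm. Throughout we write
\[S(t)=e^{it\Delta},\qquad r=\frac{d(p-1)}2\in(1,2),\qquad
\sigma=\frac2{p-1}-\frac d2>0 .\]
One possible choice is the weighted norm $\||x|^\sigma u_0\|_{L^2}$. It works at
least for $\sigma<1$, see \cite{GOV94,NO02} and the account in \cite{M16}. But
this norm is not preserved by $S(t)$, and so it singles out the time $t=0$.
Here we consider the norms which do not have this defect. We call a continuous
seminorm $\|\cdot\|_*$ on the Schwartz space $\Sc(\R^d)$ \emph{admissible}, if
\begin{equation}\label{102}
\|S(t)f_\lambda\|_*\le c\|f\|_*\qquad(t\in\R,\ \lambda>0,\ f\in\Sc).
\end{equation}
Examples are the Fourier--Lebesgue norm
\[\|f\|_{\hL r}=\|\widehat f\|_{L^{r'}},\qquad \frac1r+\frac1{r'}=1,\]
the Fourier--Morrey norms of \cite{M16}, and the norm of $\dot H^{-\sigma}$. So is
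every scale invariant norm of Strichartz type
$\||x|^\alpha|\nabla|^sS(t)f\|_{L^q_tL^a_x}$ that is finite on $\Sc$, and every
finite sum of these.

The \emph{Strauss exponent} $p_S$ is the positive root of $dp^2-(d+2)p-2=0$. It
goes back to \cite{S81}. Above it there is the following classical result of
Cazenave and Weissler \cite{CW92} and Kato \cite{K94}.

\setcounter{satz}{-1}
\begin{satz}\label{t0}
Let $p_S<p<1+\frac4d$ and $\frac{p-1}q=1-\frac{d(p-1)}{2(p+1)}$. Then the norm
$\|f\|_*=\|S(t)f\|_{L^q_tL^{p+1}_x}$ is admissible. If $u_0\in H^1$ and
$\|u_0\|_*$ is sufficiently small, the solution of \eqref{101} scatters in $H^1$.
\end{satz}

The other known theories for admissible norms stop at or before $p_S$. In one
dimension the spaces $\hL r$ were studied in \cite{CVV01,G05,HT12}; see
\cite{BH26} for recent work. In higher dimensions Masaki \cite{M16} proved small
data scattering in $\hL r$ and in Fourier--Morrey spaces for
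$p>1+\frac{4(d+3)}{(d+1)(d+2)}$. For radial data in $\dot H^{-\sigma}$, $d\ge3$,
Hidano \cite{H08} obtained small global solutions for $p>1+\frac4{d+1}$.
Without radial symmetry $\dot H^{-\sigma}$ is ruled out by Galilean boosts of the
ground state, cf. \cite{KPV01}. This counterexample says nothing about radial
data, nor about Galilean invariant norms such as that of $\hL r$.

Since weighted spaces do reach below $p_S$, one may suspect that the Strauss
exponent is only an artefact of the available inhomogeneous estimates, and that
a better admissible norm would remove it. To our knowledge this question has
been open. Our main result answers it in the negative for all $d\ge3$.

\begin{satz}\label{t1}
Let $d\ge3$ and $1+\frac2d<p<p_S$. Let $\|\cdot\|_*$ be any admissible
seminorm, $k\in\N$ and $\eta>0$. Then there is a radial $u_0\in\Sc(\R^d)$ with
\[\|u_0\|_*+\|u_0\|_{H^k}\le\eta,\]
such that the solution of \eqref{101} satisfies, for some $\rho<\infty$,
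\begin{equation}\label{103}
\liminf_{t\to\infty}\int_{|x|\le\rho}|u(t,x)|^2dx>0 .
\end{equation}
\end{satz}

As $u$ is bounded in $H^1$, \eqref{103} and Rellich's theorem show that $u(t)$
does not even tend to zero in $\Sc'$. Thus $u$ scatters neither in $L^2$, nor in
$\hL r$, nor in $\dot H^{-\sigma}$. In the terminology of \cite{M16}, the
threshold $E_1$ for non-scattering solutions is zero in each of the
Fourier--Lebesgue and Fourier--Morrey spaces mentioned above.

In the positive direction we treat radial data in $\hL r$. The usual approach
rests on the linear estimate
\begin{equation}\label{104}
\|S(t)f\|_{L^{(d+2)r/d}_{tx}}\le c\|f\|_{\hL r},
\end{equation}
which is false, even for radial $f$, when $p\le1+\frac{4(d+1)}{d(d+2)}$. The next
theorem goes beyond this exponent.

\begin{satz}\label{t2}
Let $d\ge3$ and $1+\frac4{d+1}<p<1+\frac4d$. For every sufficiently small radial
$u_0\in\hL r$ there is a solution $u\in C(\R,\hL r)$ of \eqref{101}, unique in a
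small ball of the space $Y$ defined in section 3. It depends Lipschitz
continuously on $u_0$, and $S(-t)u(t)$ converges in $\hL r$ as
$t\to\pm\infty$.
\end{satz}

For $d=3$ we have $p_S=2=1+\frac4{d+1}$, while \cite{M16} requires
$p>\frac{11}5$ and \eqref{104} requires $p>\frac{31}{15}$. Hence:

\begin{kor}\label{k1}
In $\R^3$, small data scattering for radial data in $\hL r$ holds for
$2<p<\frac73$ and fails for $\frac53<p<2$. In the latter range it also fails for
radial data in $\dot H^{-\sigma}$, so the exponent $2$ in Hidano's theorem cannot
be lowered.
\end{kor}

We do not decide the endpoint $p=p_S$, and we do not treat $d\le2$. For $d\ge4$
the particular space of radial $\hL r$ data remains undecided in the range
$p_S\le p\le1+\frac4{d+1}$.\\

Our use of $\hL r$ beyond the range of \eqref{104} follows Gr\"unrock's work \cite{G05} on the cubic equation on the
line. There the linear estimate \eqref{104} is abandoned. Instead, the Fourier
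transforms of free waves and of their products are computed exactly and measured
in mixed $L^p$ norms. For the global theory the solution is then split, in the
manner of Bourgain \cite{B98}, into a part that is small in a Fourier--Lebesgue
norm and a part controlled by a conservation law. In section 2 we similarly compute the Fourier
transform in time of radial waves. Combined with spatial weights as in \cite{H08}, it gives
Theorem \ref{t2} in section 3.

In section 4 we turn to products. A non-algebraic $F$ contains products of every
order, and suitable products of many chirped waves have almost constant phase.
Waves of frequency $N$ and amplitude $A$ that cross a set of unit size therefore
leave behind a slow wave of amplitude almost $A^p/N$. Their admissible norm is
$O(AN^{-\sigma})$. The output can be large while the input is small as soon as
$p\sigma>1$, and this is exactly the condition $p<p_S$. Transfer from high to low
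frequencies is a familiar source of ill-posedness, see \cite{CCT03,CDS12,BC20}.
The resonances of plane waves used in \cite{CDS12} do not suffice here, since a
Galilean invariant norm does not see plane waves as small.

In section 5 we split the solution and show that the
slow part has negative energy for all later times. This proves Theorem \ref{t1}.

\section{Key estimates}

Let $P_R$ be the Fourier multiplier with symbol $\phi(\xi/R)$, where $\phi$ is
smooth, radial, equal to $1$ for $|\xi|\le1$ and supported in $|\xi|\le2$. We put
$f^M=(P_{2M}-P_M)f$ and introduce the norms
\[\|u\|_{Y^\alpha_{b,a}}=\Big(\int_{\R^d}\big(|x|^\alpha
\|u(\cdot,x)\|_{L^a_t}\big)^b\frac{dx}{|x|^d}\Big)^{\frac1b}.\]

\begin{lemma}\label{l21}
Let $1<\varrho<\infty$, $\max(2,\varrho)\le a<\infty$ and
$\varrho'\le b<\infty$. Assume that $\alpha=\frac d\varrho-\frac2a$ satisfies
$0<\alpha<\frac{d-1}2$. Then for radial $f$
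\[\|S(t)f\|_{Y^\alpha_{b,a}}\le c\|f\|_{\hL\varrho}.\]
\end{lemma}

Proof: Let $\mathcal J(|x|)$ be the Fourier transform of the surface measure on
the unit sphere, so that $|\mathcal J(s)|\le c\langle s\rangle^{-\frac{d-1}2}$.
Polar coordinates show that the Fourier transform in time of $S(t)f(x)$ lives on
the negative half line, and that its value at $-k^2$ is
\[c\,k^{d-2}\widehat f(k)\mathcal J(k|x|).\]
We apply this to $f^M$. By the Hausdorff--Young inequality in $t$ and H\"older's
inequality in $k\sim M$ (observe $a'\le\varrho'$),
\begin{align*}
\|S(\cdot)f^M(x)\|_{L^a_t}
&\le c\langle M|x|\rangle^{-\frac{d-1}2}M^{d-2+\frac1{a'}}
\|\widehat{f^M}\|_{L^{a'}(dk)}\\
&\le c\langle M|x|\rangle^{-\frac{d-1}2}M^\alpha\|f^M\|_{\hL\varrho}.
\end{align*}
The function $s^\alpha\langle s\rangle^{-\frac{d-1}2}$ decays like a power at
both $s=0$ and $s=\infty$. Summing over dyadic $M$ with Young's inequality, we
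bound the $Y^\alpha_{b,a}$ norm by the $\ell^b$ norm of the sequence
$\|f^M\|_{\hL\varrho}$. This is at most $c\|f\|_{\hL\varrho}$, since
$b\ge\varrho'$. $\hfill\Box$\\

A radial function of frequency $M$ is a superposition of time translates of one
bump. This has a consequence for every admissible norm.

\begin{lemma}\label{l22}
Let $\|\cdot\|_*$ be admissible and $\sigma>\frac12$. For radial $f\in\Sc$ and
$R\ge1$,
\[\|(1-P_R)f\|_*\le cR^{\frac12-\sigma}\|\langle x\rangle f\|_{L^2}.\]
\end{lemma}

Proof: We have $(1-P_R)f=\sum f^M$ in $\Sc$, where $M=R,2R,4R,\dots$ Write
$\widehat{f^M}(\xi)=h(|\xi|^2/M^2)$ with $h$ smooth and supported in $[1,16]$.
Fix $\varphi\in\Sc$ with $\widehat\varphi=1$ on $|\xi|\le4$. Fourier inversion
for $h$ gives
\[f^M=c\int_\R\widehat h(-s)\,S(s/M^2)\big[M^d\varphi(M\cdot)\big]ds,\]
with convergence in $\Sc$. By \eqref{102},
\[\|f^M\|_*\le cM^{\frac d2-\sigma}\|\widehat h\|_{L^1}
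\le cM^{\frac d2-\sigma}\|h\|_{L^2}^{\frac12}\|h'\|_{L^2}^{\frac12}.\]
Now $\|h\|_{L^2}\le cM^{-\frac d2}\|f\|_{L^2}$ and
$\|h'\|_{L^2}\le cM^{1-\frac d2}\|\widehat f\|_{H^1}$. Thus
$\|f^M\|_*\le cM^{\frac12-\sigma}\|\langle x\rangle f\|_{L^2}$, and we can sum.
$\hfill\Box$

\begin{lemma}\label{l23}
Let $\|\cdot\|_*$ be admissible and $\beta\in\Sc$. Then
$\|e^{i\lambda|x|^2}\beta\|_*\le c_\beta\lambda^{-\sigma}$ for $\lambda\ge1$.
\end{lemma}

Proof: The explicit kernel of $S(t)$ yields
\[S(-\tfrac1{4\lambda})\big[e^{i\lambda|x|^2}\beta\big]
=\lambda^{\frac d2}g(\lambda x)=\lambda^{-\sigma}g_\lambda(x),\qquad
g(y)=c\,e^{-i|y|^2/\lambda}\widehat\beta(-2y).\]
As $\lambda\ge1$ varies, $g$ stays in a bounded subset of $\Sc$. Apply
\eqref{102}. $\hfill\Box$

\section{Small radial data in $\hL r$ - Proof of Theorem \ref{t2}}

Here $0<\sigma<\frac12$ and $\frac1{r'}=\frac12-\frac\sigma d$. We choose $a$ and
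$m$ with
\begin{equation}\label{301}
\frac{1+2\sigma}4<\frac1a\le\frac12,\qquad
\frac{1-2\sigma}4<\frac1m\le\frac1{r'},\qquad\frac pa+\frac1m=1 .
\end{equation}
This is possible. At the lower endpoints, $\frac pa+\frac1m$ equals
$1+\frac14(p+1-d(p-1))$, which is less than $1$ because
$p-1>\frac4{d+1}\ge\frac2{d-1}$. At the upper endpoints it equals
$1+\frac{p-1}2-\frac\sigma d>1$.

Put $b=\max(a,r')$. From $a=pm'\le pr<pr'$ and $r'<\frac{2d}{d-1}<2p\le pa$ we
get
\begin{equation}\label{302}
1<\frac bp\le r',\qquad a\le b<pa .
\end{equation}
Let $\alpha=\frac dr-\frac2a$ and $\tilde\alpha=\frac d{r'}-\frac2m$. By
\eqref{301} both numbers lie in $(0,\frac{d-1}2)$, and $p\alpha+\tilde\alpha=d$.
We work with the radial functions in
\[Y=Y^\alpha_{b,a},\qquad Z=Y^{p\alpha}_{b/p,\,a/p}.\]
H\"older's inequality gives
\begin{equation}\label{303}
\|F(u)-F(v)\|_Z\le c(\|u\|_Y+\|v\|_Y)^{p-1}\|u-v\|_Y .
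\end{equation}
The dual of $Z$ is $Y^{\tilde\alpha}_{(b/p)',m}$, and $(b/p)'\ge r$. We use
Lemma \ref{l21} once with $\varrho=r$, and once in dual form with $\varrho=r'$:
\begin{equation}\label{304}
\|S(t)f\|_Y\le c\|f\|_{\hL r},\qquad
\Big\|\int_\R S(-s)G(s)ds\Big\|_{\hL r}\le c\|G\|_Z .
\end{equation}

The retarded estimate
\begin{equation}\label{305}
\Big\|\int_0^tS(t-s)G(s)ds\Big\|_Y\le c\|G\|_Z
\end{equation}
follows by the argument of Christ and Kiselev \cite{CK01}. Indeed, since
$a\le b$, we have for disjoint time intervals $I$
\[\sum_I\|1_IG\|_Z^{b/p}\le\|G\|_Z^{b/p},\qquad
\Big\|\sum_I1_Iu_I\Big\|_Y^a\le\sum_I\|u_I\|_Y^a .\]
Let $\|G\|_Z=1$ and, by symmetry, $t>0$. By the first inequality there are nested
partitions of $(0,\infty)$ into $2^j$ intervals with
$\|1_IG\|_Z\le2^{-jp/b}$. Decompose $\{s<t\}$ into products of sibling intervals.
By \eqref{304} and the second inequality, generation $j$ contributes at most
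$c2^{j/a-jp/b}$. This is summable by \eqref{302}.

By \eqref{303}--\eqref{305} the integral equation
\[u(t)=S(t)u_0+i\int_0^tS(t-s)F(u(s))ds\]
can be solved by contraction in a small ball of $Y$, with Lipschitz dependence on
$u_0$. The norm $\|1_IF(u)\|_Z$ tends to zero when $I$ shrinks to a point or
moves to infinity. So the second estimate in \eqref{304} gives continuity in
$\hL r$ and the existence of the limits at $\pm\infty$. $\hfill\Box$\\

{\bf Remark:} If also $u_0\in L^2$, this is the usual solution. On a time
interval depending only on the mass, the same Picard iterates converge in both
senses, and the argument can be repeated.

\section{Products of many chirped waves}

From now on $d\ge3$ and $1+\frac2d<p<p_S$. Then
\begin{equation}\label{400}
1<p<2,\qquad\sigma>\frac1p>\frac12 .
\end{equation}
We fix an integer $n\ge7$ and let $N\to\infty$. Constants $c$ may depend on $n$,
but not on $N$, nor on the parameters $R$, $T$ and $\omega$ below.

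\subsection{The waves}\hfill\\

Let $\tau_*=\frac1{100n}$. Consider the bump which equals
$\exp(-\frac1{(|x|-s_1)(s_2-|x|)})$ for $s_1<|x|<s_2$ and vanishes elsewhere. All
its positive powers are smooth. Let $\beta_0$ be this bump for
$(s_1,s_2)=(1,2)$, and let $\beta_1=\dots=\beta_n$ be the one for
$(\frac32,\frac32+\tau_*)$. With $\lambda_0=\frac14$ and $\lambda_j=j$ for
$1\le j\le n$, we define for $\tau\ge0$
\[\ell_j=1+4\lambda_j\tau,\qquad\theta_j=\frac{\lambda_j}{\ell_j},\qquad
U_j(\tau,x)=\ell_j^{-\frac d2}\beta_j(x/\ell_j)\,e^{iN\theta_j|x|^2}.\]
With $\tau=Nt$ these are approximate free waves, by the identity
\begin{equation}\label{401}
(i\partial_t+\Delta)\big[\ell_j^{-\frac d2}e^{iN\theta_j|x|^2}v(t,x/\ell_j)\big]
=\ell_j^{-\frac d2}e^{iN\theta_j|x|^2}(iv_t+\ell_j^{-2}\Delta v)(t,x/\ell_j).
\end{equation}
For $\omega\in\T^n$ let
\[U=U_0+\e V,\qquad V=\sum_{j=1}^ne^{i\omega_j}U_j,\qquad\e=N^{-\frac1{n2^n}}.\]
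The supports have the following properties.
\begin{itemize}
\item[(a)] On $\supp U_j$ we have $|x|\ge1+\tau$ and
$\frac14\le\theta_j|x|\le2n$.
\item[(b)] For $\tau\le\tau_*$, $U$ is supported in $1\le|x|\le3$. On $\supp V$ we
have $\frac54\le|x|/\ell_0\le\frac74$, so that $|U_0|\ge c>0$ there.
\item[(c)] For $\tau\ge\tau_*$ the supports of $U_1,\dots,U_n$ are disjoint,
because $\ell_{j+1}/\ell_j\ge1+3\tau_*$ for $1\le j<n$.
\item[(d)] If the supports of $U_0$ and $U_j$, $j\ge1$, meet, then $\tau<1$ and
$\theta_j\ge3\theta_0$. Indeed, at a common point
$\frac32(1+4\tau)\le|x|\le2(1+\tau)$ and
$\theta_j|x|\ge\frac32$, $\theta_0|x|\le\frac12$.
\end{itemize}
We shall also need a simple nonstationary phase bound. If $f\in H^1$ is supported
in $\{|x|\ge1,\ |h||x|\ge\mu\}$, with a real constant $h$, and $R\ge1$, then
\begin{equation}\label{402}
\|P_R(fe^{iNh|x|^2})\|_{L^2}\le\frac{cR}{N\mu}\|f\|_{H^1}.
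\end{equation}
To see this, write
$fe^{iNh|x|^2}=\operatorname{div}(Xe^{iNh|x|^2})-(\operatorname{div}X)e^{iNh|x|^2}$
with $X=\frac{fx}{2iNh|x|^2}$.

\subsection{The slow wave}\hfill\\

Fix $\psi\in\Sc$ such that $\widehat\psi$ is supported in the unit ball and
$\psi>0$ on $|x|\le3$.

\begin{lemma}\label{l41}
For $T\ge1$ let $\mathcal I=\int_0^TS(-\tau/N)F(U(\tau))\,d\tau$.
\begin{itemize}
\item[i)] If $1\le R\le N^{\frac12}$, then $\|P_R\mathcal I\|_{H^1}\le c$.
\item[ii)] If $N$ is large, there is $\omega\in\T^n$ with
$|\langle\mathcal I,\psi\rangle|\ge N^{-\frac3n}$.
\end{itemize}
\end{lemma}

Proof: {\bf Step 1:} $\tau\ge\tau_*$. We claim that
\begin{equation}\label{403}
\|P_RF(U(\tau))\|_{L^2}\le c\frac RN\langle\tau\rangle^{-r}.
\end{equation}
By (c), $F(U)$ is the sum of $F(U_0)$ and of the differences
\[\delta_j=F(U_0+\e e^{i\omega_j}U_j)-F(U_0),\qquad1\le j\le n.\]
The amplitude of a single wave $F(U_j)$ has $H^1$ norm
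$O(\langle\tau\rangle^{-r})$, so (a) and \eqref{402} give \eqref{403} for it. This
takes care of $F(U_0)$, and of $\delta_j$ when the two supports are disjoint.

Otherwise we expand
$F(|U_0|+\e e^{i\omega_j}|U_j|e^{is})-F(|U_0|)$ in a Fourier series in $s$ and
obtain
\[\delta_j=\sum_{k\in\Z}f_k\,e^{iN(\theta_0+k(\theta_j-\theta_0))|x|^2}.\]
The $f_k$ are supported in $|x|\ge1$. As $F\in C^1$, Parseval's identity gives
$\sum\|f_k\|_{H^1}^2\le c$. By (d) we have
$|\theta_0+k(\theta_j-\theta_0)|\ge\frac1{16}(1+|k|)$. Now \eqref{403} follows
from \eqref{402} and the Cauchy--Schwarz inequality in $k$.

Since $r>1$, the times $\tau\ge\tau_*$ contribute $O(R^2/N)$ in i). Taking $R=1$,
we see that they contribute $O(1/N)$ to $\langle\mathcal I,\psi\rangle$.\\

{\bf Step 2:} $\tau\le\tau_*$, the upper bound. By (b) we may use the binomial
series. With $K=n2^n$, so that $\e^K=1/N$,
\begin{equation}\label{404}
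F(U)=F(U_0)\sum_{k+l\le K}\binom{\frac{p+1}2}k\binom{\frac{p-1}2}l\e^{k+l}
\Big(\frac V{U_0}\Big)^k\Big(\frac{\overline V}{\overline{U_0}}\Big)^l+O(1/N),
\end{equation}
where the remainder is supported in $|x|\le3$ and is harmless. The main part is
a sum of a fixed finite number of terms $f(\tau,x)e^{iNh(\tau)|x|^2}$. Here $f$ is
bounded in $C^1$ and supported in $1\le|x|\le3$, and
\[h=\sum_{j=0}^n\nu_j\theta_j,\qquad\nu_j\in\Z,\qquad\sum_{j=0}^n\nu_j=1 .\]
The $\theta_j$ have distinct poles, so $h$ is a nonzero rational function. We can
therefore divide $[0,\tau_*]$ into finitely many intervals, on each of which
either $|h|\ge c>0$ or $h/h'$ is smooth.

On an interval of the first kind \eqref{402} gives a contribution $O(R^2/N)$. On
an interval of the second kind we use
\[\nabla\big(fe^{iNh|x|^2}\big)=(\nabla f)e^{iNh|x|^2}
+\frac{2x}{|x|^2}\frac h{h'}\,f\,\partial_\tau e^{iNh|x|^2}\]
and integrate by parts in $\tau$. The operator $\partial_\tau S(-\tau/N)P_R$ has
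norm $O(R^2/N)$ on $L^2$, so the result is bounded. This proves i).\\

{\bf Step 3:} $\tau\le\tau_*$, the lower bound. Since
$\|S(\tau/N)\psi-\psi\|_{L^2}\le c/N$ for these $\tau$, Step 1 gives
\begin{equation}\label{405}
\langle\mathcal I,\psi\rangle=\int_0^{\tau_*}\!\!\int F(U)\psi\,dx\,d\tau+O(1/N).
\end{equation}
We take the Fourier coefficient of this function of $\omega$ at
\[\nu_j=(-1)^{j-1}\binom nj,\qquad1\le j\le n .\]
An $n$-th difference annihilates polynomials of degree less than $n$. Hence
$\sum_j\nu_j=1$, and $\sum_j\nu_jj^k=0$ for $1\le k\le n-1$. By the first
identity, all terms of \eqref{404} which contribute to this coefficient have the
same phase function $h_*=\sum_{j=1}^n\nu_j\theta_j$. By the others, $h_*$ vanishes
to order $n-1$ at $\tau=0$. Since $4\tau h_*\to1$ as $\tau\to\infty$, we find
\begin{equation}\label{406}
h_*(\tau)=\frac{n!\,(4\tau)^{n-1}}{\prod_{j=1}^n(1+4j\tau)} .
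\end{equation}
The contribution of lowest order in $\e$ comes from $k=2^{n-1}$,
$l=2^{n-1}-1$. So the Fourier coefficient of $F(U)$ is
\[\e^{2^n-1}\big(f_*+O_{C^1}(\e)\big)e^{iNh_*|x|^2}+O(1/N),\qquad
f_*=C_n|U_0|^{p+1-2^n}\prod_{j=1}^n|U_j|^{|\nu_j|}.\]
The real number $C_n$ is not zero, because $\frac{p\pm1}2$ are not integers.

By \eqref{406}, $s=h_*^{1/(n-1)}$ is a smooth coordinate on $[0,\tau_*]$. For
$f\in C^1[0,s_*]$ and large $\lambda$ we have
\[\int_0^{s_*}f(s)e^{i\lambda s^{n-1}}ds
=\lambda^{-\frac1{n-1}}f(0)\int_0^\infty e^{is^{n-1}}ds
+O\big(\lambda^{-\frac2{n-1}}\|f\|_{C^1}\big),\]
by one integration by parts against $\int_s^\infty e^{i\lambda y^{n-1}}dy$. The
integral on the right is not zero. We apply this with $\lambda=N|x|^2$. The
function $f_*(0,\cdot)\psi$ has one sign and does not vanish identically.
Consequently the Fourier coefficient of \eqref{405} has modulus at least
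\[c\,\e^{2^n}N^{-\frac1{n-1}}=cN^{-\frac1n-\frac1{n-1}},\]
which exceeds $N^{-\frac3n}$ for large $N$. This proves ii). $\hfill\Box$\\

{\bf Remark:} If $p$ is an odd integer, then $C_n=0$ for large $n$. This is why
there is no such obstruction for the cubic equation in \cite{G05}.

\section{Solutions which do not disperse - Proof of Theorem \ref{t1}}

\subsection{Splitting of the solution}\hfill\\

Let $\gamma=\frac{p-1}{2p}\in(0,\frac14)$ and $\vartheta=1-\frac r2\in(0,1)$. We set
\[t_1=N^{-\gamma},\qquad R=N^{\frac{\gamma\vartheta}2},\qquad
\Lambda=N^{\frac{4(p+1)}{(p-1)n}},\qquad A=(N\Lambda)^{\frac1p}.\]
Finitely many expressions $\Lambda^CN^{-\delta}$ will occur, with $C,\delta>0$
depending only on $d$ and $p$. We fix $n$ so large that all of them tend to zero
as $N\to\infty$. We take $\omega$ from Lemma \ref{l41} with $T=Nt_1$, and put
\[w(t)=AU(Nt),\qquad g=(i\partial_t+\Delta)w .\]
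By Lemma \ref{l23} and \eqref{400},
\begin{equation}\label{501}
\|w(0)\|_*\le cAN^{-\sigma}\le c\Lambda N^{\frac1p-\sigma}\longrightarrow0 .
\end{equation}

Let $J=x+2it\nabla=S(t)xS(-t)$. Gauge invariance implies
$|JF(u)|\le c|u|^{p-1}|Ju|$. On the amplitude of $U_j$, $J$ acts as
$x/\ell_j+2it\nabla$. Together with \eqref{401} this gives
\[|w|+|Jw|+\langle Nt\rangle^2(|g|+|Jg|)\le c\,\mathfrak m,\qquad
\mathfrak m=A\langle Nt\rangle^{-\frac d2}1_{\{|x|\le c\langle Nt\rangle\}}.\]
Since $r>1$, it follows that on $t\ge0$
\begin{equation}\label{502}
\begin{gathered}
\|\mathfrak m^p\|_{L^1_tL^2_x}\le c\Lambda,\qquad
\|\mathfrak m^{p-1}\|_{L^1_tL^\infty_x}\le c\Lambda N^{-\frac1p},\\
\|g\|_{L^1_tL^2_x}+\|Jg\|_{L^1_tL^2_x}\le c\Lambda N^{-2\gamma}.
\end{gathered}
\end{equation}

On $I=[0,t_1]$ we look for a solution $u=w+z$. The low frequencies of $z$ will
vanish at $t=0$, and the high frequencies at $t=t_1$. In this way the fast waves
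produced by the interaction end up in the data, where Lemma \ref{l22} shows that
they cost almost nothing. So we consider the equation
\begin{equation}\label{503}
z(t)=-S(t)(1-P_R)D_z+i\int_0^tS(t-s)(F(w+z)+g)\,ds,
\end{equation}
where
\[D_z=i\int_0^{t_1}S(-s)(F(w+z)+g)\,ds .\]
If $z$ solves \eqref{503}, then $u=w+z$ solves the equation in \eqref{101}, and
\begin{equation}\label{504}
z(0)=-(1-P_R)D_z,\qquad z(t_1)=S(t_1)P_RD_z .
\end{equation}

\subsection{Local solutions for the difference equation}\hfill\\

Let $q=\frac{2(p+1)}r$, so that $(q,p+1)$ is a Strichartz pair, and let
$X=L^\infty(I,L^2)\cap L^q(I,L^{p+1})$. By H\"older's inequality,
\[\||z_1|^{p-1}z_2\|_{L^{q'}(I,L^{(p+1)'})}\le t_1^\vartheta\|z_1\|_X^{p-1}\|z_2\|_X .\]
Moreover,
\begin{align*}
|F(w+z)|+|JF(w+z)|&\le c\,\mathfrak m^p+c(|z|+|Jz|)^p,\\
|F(w+z)-F(w+\tilde z)|&\le c(\mathfrak m+|z|+|\tilde z|)^{p-1}|z-\tilde z| .
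\end{align*}
Denote the right hand side of \eqref{503} by $\Phi z$, and let $B$ be the set of
radial $z$ with $\|z\|_X+\|Jz\|_X\le C_0\Lambda$. It is complete in the metric of
$X$. The operators $P_R$ are uniformly bounded on $L^2(\langle x\rangle^2dx)$. So
Strichartz' estimates and \eqref{502} give, for $z,\tilde z\in B$,
\begin{align*}
\|\Phi z\|_X+\|J\Phi z\|_X+\|\langle x\rangle D_z\|_{L^2}
&\le c\Lambda+ct_1^\vartheta(C_0\Lambda)^p,\\
\|\Phi z-\Phi\tilde z\|_X+\|D_z-D_{\tilde z}\|_{L^2}
&\le c\big(\Lambda N^{-\frac1p}+t_1^\vartheta(C_0\Lambda)^{p-1}\big)\|z-\tilde z\|_X .
\end{align*}
For a suitable constant $C_0$ and large $N$, $\Phi$ is a contraction of $B$. Let
$z$ be the fixed point and $D=D_z$. We compare it with $\tilde z=0$, and use
$i\int_IS(-s)F(w)ds=i\Lambda\mathcal I$ and the bound for $g$. This yields
\begin{equation}\label{505}
\|\langle x\rangle D\|_{L^2}\le c\Lambda,\qquad
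\|D-i\Lambda\mathcal I\|_{L^2}\le c\Lambda^2N^{-\gamma\vartheta}=c\Lambda^2R^{-2}.
\end{equation}

Consider $z_1=z(t_1)$. By \eqref{504}, \eqref{505} and part i) of Lemma \ref{l41},
\[\|z_1\|_{H^1}\le c\Lambda,\qquad
\|xz_1\|_{L^2}\le\|xP_RD\|_{L^2}+2t_1\|\nabla z_1\|_{L^2}\le c\Lambda .\]
By part ii),
\begin{equation}\label{506}
c\|z_1\|_{L^{p+1}}\ge|\langle z_1,S(t_1)\psi\rangle|=|\langle D,\psi\rangle|
\ge\tfrac12\Lambda N^{-\frac3n}.
\end{equation}
Our choice of $\Lambda$ gives
$(\Lambda N^{-\frac3n})^{p+1}=\Lambda^2N^{\frac{p+1}n}$. Therefore the energy
\[E(f)=\frac12\|\nabla f\|_{L^2}^2-\frac1{p+1}\|f\|_{L^{p+1}}^{p+1}\]
satisfies $E(z_1)\le-3$ for large $N$.

Next we pass to Schwartz data. Since $u(t_1)\in H^1$, uniqueness and persistence
of regularity show that $u(0)\in H^1$. Hence $D\in H^1$ by \eqref{504}. Let
$\tilde D$ be a radial Schwartz function which is very close to $D$ in
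$H^1\cap L^2(\langle x\rangle^2dx)$, and define
\[u_0=w(0)-(1-P_R)\tilde D\in\Sc .\]
By \eqref{501}, \eqref{505} and Lemma \ref{l22},
\begin{equation}\label{507}
\|u_0\|_*\le c\Lambda\big(N^{\frac1p-\sigma}+R^{\frac12-\sigma}\big)
\longrightarrow0 .
\end{equation}
From now on $u$ denotes the solution with these data, and $z_1=u(t_1)-w(t_1)$. It
belongs to $C(\R,H^2)\cap C^1(\R,L^2)$. By continuous dependence in $H^1$ (for
these facts see \cite[Chapters 4 and 5]{C03}), we can choose $\tilde D$ so close to
$D$ that
\begin{equation}\label{508}
\|z_1\|_{H^1}\le C_1\Lambda,\qquad
\|z_1\|_{L^2(|x|\ge Nt_1/2)}\le\frac{C_1\Lambda}{Nt_1},\qquad E(z_1)\le-2,
\end{equation}
with $C_1$ independent of $N$.

\subsection{Growth bounds for the energy of the slow part}\hfill\\

For $t\ge t_1$ the waves $U_0,\dots,U_n$ have disjoint supports, by (c) and (d). We
correct their phases as in long range scattering \cite{O91}. Let $w_j$ be the
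summand of $w$ that contains $U_j$, and write
$|w_j|=A\ell_j^{-\frac d2}\tilde\beta_j(x/\ell_j)$. Thus $\tilde\beta_j$ is
$\beta_0$ or $\e\beta_j$. Put
\[W=\sum_{j=0}^nw_je^{i\Theta_j},\qquad
\Theta_j=A^{p-1}\tilde\beta_j^{\,p-1}(x/\ell_j(Nt))\int_{t_1}^t\ell_j(Ns)^{-r}ds .\]
Then $W(t_1)=w(t_1)$, and $W$ is supported in $|x|\ge Nt$. As a function of
$x/\ell_j$, the phase $\Theta_j$ is bounded in $C^3$. Its time derivative cancels
the nonlinearity in \eqref{401}, so only the term $\ell_j^{-2}\Delta v$ remains in
\[G=(i\partial_t+\Delta)W+F(W).\]
Hence $N\|G\|_{L^2}+\|\nabla G\|_{L^2}\le cNA(Nt)^{-2}$, and
\begin{equation}\label{509}
\int_{t_1}^\infty\big(N\|G\|_{L^2}+\|\nabla G\|_{L^2}\big)dt
\le\frac{cA}{Nt_1}\le c\Lambda N^{-\gamma}.
\end{equation}
Let $\kappa(t)=A^{p-1}(Nt)^{-r}$. Because $\beta_j^{p-1}$ is smooth, we have
\begin{equation}\label{510}
|W|^{p-1}\le c\kappa,\qquad|W|^{p-2}|\nabla W|\le cN\kappa\quad(\text{where }W\ne0).
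\end{equation}
Since $r>1$ and $Nt_1\ge1$,
\begin{equation}\label{511}
\int_{t_1}^\infty\kappa(t)\Big(1+\log\frac t{t_1}\Big)dt\le c\Lambda N^{-\frac1p}.
\end{equation}

The function $z=u-W$ satisfies $z(t_1)=z_1$ and
\begin{equation}\label{512}
iz_t+\Delta z+F(z)=-H-G,\qquad H=F(W+z)-F(W)-F(z).
\end{equation}
For $1<p<2$ the real derivative $F'$ obeys
\[|F'(W+z)-F'(z)|\le c|W|^{p-1},\qquad|F'(W+z)-F'(W)|\le c|W|^{p-2}|z| .\]
We insert these bounds into
\begin{align*}
H&=\int_0^1\big(F'(W+sz)-F'(sz)\big)z\,ds,\\
\nabla H&=\big(F'(W+z)-F'(z)\big)\nabla z+\big(F'(W+z)-F'(W)\big)\nabla W .
\end{align*}
In view of \eqref{510} we obtain
\begin{equation}\label{513}
|H|\le c\kappa|z|,\qquad
|\nabla H|\le c\kappa\big(|\nabla z|+N|z|1_{\{|x|\ge Nt\}}\big).
\end{equation}
The factor $N$ is dangerous. It will be compensated by the fact that very little
of the mass of $z$ can travel with speed $N$.

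\begin{lemma}\label{l51}
If $N$ is large, then $E(z(t))\le-1$ for all $t\ge t_1$.
\end{lemma}

Proof: Let $[t_1,T^*)$ be the maximal interval on which
\[\|z\|_{L^2}\le2C_1\Lambda\qquad\text{and}\qquad E(z)\le-1 .\]
On this interval the Gagliardo--Nirenberg inequality gives
$\|\nabla z\|_{L^2}^2\le c\|z\|_{L^2}^{p+1-r}\|\nabla z\|_{L^2}^r$. As $r<2$,
\[\|z\|_{H^1}\le L:=c\Lambda^{\frac{p+1-r}{2-r}} .\]

Let $\chi=\chi_0(\frac{|x|}{Nt})$, where $\chi_0$ is smooth and nondecreasing,
vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. Then $\chi_t\le0$ and
$|\nabla\chi|\le\frac c{Nt}$. The term $F(z)$ drops out of the local mass identity
for \eqref{512}, so
\[\frac d{dt}\|\chi z\|_{L^2}^2\le c\|\chi z\|_{L^2}
\Big(\frac L{Nt}+\kappa\|\chi z\|_{L^2}+\|G\|_{L^2}\Big).\]
Gronwall's inequality, \eqref{508}, \eqref{509} and \eqref{511} now give
\[N\|\chi z(t)\|_{L^2}\le cLN^\gamma\Big(1+\log\frac t{t_1}\Big).\]
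We insert this into \eqref{513} and use \eqref{509} and \eqref{511} once more.
Since $\frac1p>2\gamma$,
\begin{equation}\label{514}
\int_{t_1}^{T^*}\|H+G\|_{H^1}dt
\le cL\Lambda N^{\gamma-\frac1p}+c\Lambda N^{-\gamma}\le cL\Lambda N^{-\gamma}.
\end{equation}

From \eqref{512} and the embedding $H^1\subset L^{p+1}$ we have
\begin{gather*}
\Big|\frac d{dt}\|z\|_{L^2}^2\Big|\le2L\|H+G\|_{L^2},\\
\Big|\frac d{dt}E(z)\Big|=\big|\operatorname{Re}\langle\Delta z+F(z),i(H+G)\rangle\big|
\le cL^p\|H+G\|_{H^1}.
\end{gather*}
By \eqref{514} the mass and the energy of $z$ change by at most
$cL^{p+1}\Lambda N^{-\gamma}$ on $[t_1,T^*)$. This tends to zero as $N\to\infty$.
Comparing with \eqref{508}, we conclude that $T^*=\infty$. $\hfill\Box$\\

Fix $N$ large. The lemma implies $\|z(t)\|_{L^{p+1}}^{p+1}\ge p+1$ for all
$t\ge t_1$, whereas $\|W(t)\|_{L^{p+1}}\to0$. So $\|u(t)\|_{L^{p+1}}\ge1$ for large
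$t$. The solution $u$ is radial, and it is bounded in $H^1$ by the conservation
laws. The radial Sobolev inequality gives
\[\int_{|x|\ge\rho}|u|^{p+1}dx\le c(u)\rho^{-\frac{(d-1)(p-1)}2}\le\frac12\]
for a suitable $\rho$. Thus $\int_{|x|\le\rho}|u|^{p+1}dx\ge\frac12$ for large $t$.
Interpolating between $L^2$ and $L^{\frac{2d}{d-2}}$ we obtain \eqref{103}.

By \eqref{507}, $\|u_0\|_*$ is as small as we wish. Finally we replace $u_0$ by
$(u_0)_\lambda$ with small $\lambda$. This preserves \eqref{103}, with a new
$\rho$, and increases $\|u_0\|_*$ by at most the constant in \eqref{102}. On the
other hand $\|(u_0)_\lambda\|_{H^k}\le\lambda^\sigma\|u_0\|_{H^k}\to0$. Theorem
\ref{t1} is proved. $\hfill\Box$\\

{\bf Remark:} The construction up to \eqref{506} does not depend on the sign of the
nonlinearity. By \eqref{402} we have
$\langle w(t_1),S(t_1)\psi\rangle=O(A/N)$. So for the defocusing equation, in the
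same range of $p$, there are radial Schwartz data tending to zero in $\hL r$ with
$\|u(t_1)\|_{\hL r}\to\infty$ and $t_1\to0$.

\end{document}
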